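\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{demma}{Discharging-Lemma}
\newtheorem{conjecture}{Conjecture}
\newcommand{\eps}{\varepsilon}

\title{A short proof that planar graphs are acyclically edge $(\Delta+5)$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper edge coloring is acyclic if no cycle uses only two colors.
The acyclic edge coloring conjecture predicts that $\Delta+2$ colors suffice for every graph of maximum degree $\Delta$.
For planar graphs, Shu and Lin proved the bound $\Delta+5$ by a very long case analysis.
We give a short, self-contained proof of their theorem.
A discharging argument with three rules finds one of four groups of local structures.
Each structure is then reduced by coloring all the edges at one vertex simultaneously,
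which we treat as an independent set problem with a largely greedy solution.
\end{abstract}

\section{Introduction}
All graphs are finite and simple.
A proper edge coloring of a graph $G$ is \emph{acyclic} if every cycle has at least three colors.
The least number of colors in such a coloring is the \emph{acyclic chromatic index} $a'(G)$.
We write $\Delta(G)$ for the maximum degree.
The central problem on this parameter is due to Fiam\v{c}\'{\i}k \cite{F78} and to Alon, Sudakov and Zaks \cite{ASZ01}.

\begin{conjecture}
Every graph $G$ satisfies $a'(G)\le\Delta(G)+2$.
\end{conjecture}

For general graphs, Alon, McDiarmid and Reed \cite{AMR91} obtained the first linear bound.
The coefficient of $\Delta$ has since been lowered many times, recently to $3.142$ \cite{KLS26}.

For planar graphs, Basavaraju et al.\ \cite{BCCHM11} proved the bound $\Delta+12$.
The constant was reduced to $10$ by Guan, Hou and Yang \cite{GHY13}, to $7$ by Wang, Shu and Wang \cite{WSW13}, and to $6$ by Wang and Zhang \cite{WZ16}.
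Cranston \cite{C19} showed that $\Delta$ colors suffice when $\Delta$ is very large.
The best bound we know of that holds for all $\Delta$ is the following result of Shu and Lin \cite{SL23}.

\begin{theorem}\label{main}
Every planar graph $G$ satisfies $a'(G)\le\Delta(G)+5$.
\end{theorem}

The proof in \cite{SL23} treats $32$ configurations and relies on the conjecture for $\Delta\le4$.
It deletes an edge and branches on the number and the positions of the colors common to its two ends.

In this paper we prove Theorem~\ref{main} using no outside result except Euler's formula.
We delete a vertex $v$ and record the possible colors of its edges on a board, with a row for each neighbor and a column for each color.
A cell conflicts with at most one cell of any other column.
So the board is a cover in the sense of correspondence coloring \cite{DP18}, with the \emph{colors} in the role of the vertices, and cells can be chosen greedily, column by column.
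For $4$- and $5$-vertices, which take up most of \cite{SL23}, this leaves three main situations:
a color appears at no neighbor of $v$, two colors appear at one neighbor each, or the color of an edge between two neighbors appears at no third one.

Several ingredients come from earlier work.
The uniqueness of maximal bichromatic paths, the counting of color multiplicities, and the removal of $2$-vertices are used in \cite{BCCHM11}.
Our reduction for $2$-vertices is in \cite{WZ14}, and degree-sum conditions for $4$-vertices are in \cite{WZ16,SL23}.
For $3$-vertices we use an idea of Shu and Lin: if one neighbor has few $6^+$-neighbors, then the other two must have many.

Section 2 lists the local structures and shows by discharging that one of them occurs.
Section 3 proves Theorem~\ref{main} by induction, and Section 4 has closing remarks.

\section{Notations and the four groups of local structures}
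Fix an integer $\Delta$, and let $G$ be a nonempty plane graph with maximum degree at most $\Delta$ and no isolated vertex.
The degree $d(x)$ always refers to $G$.
A $t$-, $t^+$- or $t^-$-vertex has degree equal to, at least, or at most $t$, and likewise for faces.

A vertex is \emph{small} if its degree is at most $5$, and \emph{big} otherwise.
Let $\beta(x)$ be the number of big neighbors of $x$.
We call $x$ \emph{rich} if $\beta(x)\ge6$, and \emph{poor} if $\beta(x)\le5$ and $d(x)\le10$.

When a vertex $v$ is under discussion, $d_1\le d_2\le\cdots$ are the degrees of its neighbors.
A \emph{rim edge} of $v$ is an edge joining two neighbors that are consecutive around $v$.
It is \emph{light} if one of its ends is a $7^-$-vertex.
Tuples are compared coordinatewise.

\begin{theorem}\label{structure}
The graph $G$ contains one of the following.
\begin{description}
\item[$(A_1)$] A $1$-vertex, or a $2$-vertex with a neighbor $u$ such that $\beta(u)\le6$.
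\item[$(A_2)$] A $3$-vertex with a poor neighbor $u$, whose other two neighbors cannot be named $x,y$ so that all of the following hold:
 \begin{description}
 \item[\rm(B1)] $d(u)\ge7+|N(u)\cap\{x,y\}|$;
 \item[\rm(B2)] if $d(u)=8$ and $u$ is adjacent to $x$ or $y$, then $x$ has at least $\Delta+6-d(y)$ big neighbors other than $y$;
 \item[\rm(B3)] if $u$ is adjacent to both $x$ and $y$, then $xy\in E(G)$,
 \[\beta(u)+\beta(y)\ge10,\qquad \beta(x)\ge\Delta+17-d(u)-d(y),\]
 and either $y$ is rich or $x$ has at least eight $4^+$-neighbors.
 \end{description}
\item[$(A_3)$] A $4$-vertex with $d_1\ge4$ that satisfies one of:
 \begin{description}
 \item[$(A_{3.1})$] $d_1+d_2\le11$;
 \item[$(A_{3.2})$] it has at least three rim edges, and $d_1+d_2\le13$;
 \item[$(A_{3.3})$] it has four rim edges, $d_1+d_2\le15$, $d_2\le10$, and it has no rich neighbor if $d_1=7$.
 \end{description}
\item[$(A_4)$] A $5$-vertex with $d_1\ge4$ that satisfies one of:
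 \begin{description}
 \item[$(A_{4.1})$] it has five rim edges, and $(d_1,d_2,d_3,d_4)$ is at most $(6,6,6,7)$ or $(5,6,7,7)$;
 \item[$(A_{4.2})$] it has at least four light rim edges, and $(d_1,d_2,d_3)$ is at most $(5,6,6)$ or $(5,5,7)$.
 \end{description}
\end{description}
\end{theorem}

For the rest of this section, suppose that $G$ contains none of $(A_1)$--$(A_4)$.

\subsection{Structural properties}
Delete all $2$-vertices of $G$, and let $H$ be a component of what remains, with the inherited embedding.
Since $(A_1)$ is absent, a vertex that loses a neighbor has $\beta\ge7$.
So $H$ exists and has minimum degree at least $3$, and $d_H(x)=d(x)$ whenever $x\in V(H)$ and $\beta(x)\le6$.
By (B1), all neighbors of a $3$-vertex are big.
Hence every $4$- or $5$-vertex has $d_1\ge4$.

All faces below are faces of $H$.
Let $m_3(v)$ be the number of $3$-faces at $v$.
If $v$ is small, each of them supplies a rim edge of $v$.
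For a big vertex $x$ and a small neighbor $v$ in $H$, let $\mu=\mu(x,v)\in\{0,1,2\}$ be the number of $3$-faces on $xv$ whose third vertex is big.
Each such face lies next to one big and one small neighbor of $x$.
Summing over the small neighbors $v$ therefore gives
\begin{equation}\label{mu}
\sum_v\mu(x,v)\le2\min\{\beta(x),\,d_H(x)-\beta(x)\},\qquad \sum_v(\mu(x,v)+2)\le2d_H(x).
\end{equation}
A $3$-neighbor $v$ of $x$ is \emph{enclosed} if $\mu(x,v)=2$.
By \eqref{mu}, the number $\nu(x)$ of enclosed neighbors is at most $\min\{\beta(x),\,d_H(x)-\beta(x)\}$.

\subsection{Discharging}
Give each vertex $x$ of $H$ the weight $d_H(x)-6$, and each face $f$ the weight $2d(f)-6$.
By Euler's formula the total is $-12$.
We apply three rules in order, and show that every final weight is nonnegative.

\begin{description}
\item[\rm(R1)] For each occurrence of a small vertex $v$ on its boundary walk, a $4^+$-face sends $\frac12$ to $v$, plus $\frac14$ for each big vertex among the two neighbors of that occurrence on the walk.
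\item[\rm(R2)] A rich vertex sends $(\mu+2)/4$ to each small neighbor.
A big vertex $x$ that is not rich sends the following amount to each small neighbor $v$.
\[
\begin{array}{c|ccccc}
d(x)&6&7&8&9,10&\ge11\\\hline
d(v)\le4&0&\mu/6&(\mu+2)/8&(\mu+2)/6&\mu/2\\
d(v)=5&0&\mu/6&(\mu+2)/8&(\mu+2)/8&(\mu+2)/8
\end{array}
\]
\item[\rm(R3)] A big vertex with enclosed neighbors divides its remaining weight equally among them.
\end{description}

\begin{demma}
Every face and every big vertex has nonnegative weight after {\rm(R1)} and {\rm(R2)}, and hence also after {\rm(R3)}.
\end{demma}
\begin{proof}
A $4^+$-face $f$ sends at most $\frac12$ for each occurrence of a vertex, small or big, and $d(f)/2\le2d(f)-6$.
A rich vertex $x$ sends at most $1$ to each small neighbor, so it keeps at least $\beta(x)-6$.
By \eqref{mu}, a poor vertex of degree $7,8,9,10$ sends at most $1,2,3,\frac{10}3$, respectively.

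Let $x$ be an $11^+$-vertex that is not rich.
Charge its payments to the $d(x)$ corners at $x$.
A corner in a $3$-face whose other vertices are a big vertex and a $4^-$-vertex costs $\frac12$, and any other corner costs at most $\frac14$.
This suffices if $d(x)\ge12$.
If $d(x)=11$, at most ten corners cost $\frac12$.
If ten do, then $x$ has no $5$-neighbor and pays $5$.
Otherwise it pays at most $\frac92+\frac24=5$.
\end{proof}

\begin{demma}\label{sigma}
Let $\nu(x)\ge1$, and let $\sigma(x)$ be the total that $x$ sends to each enclosed neighbor.
\begin{enumerate}
\item[\rm(1)] If $x$ is poor, then $d(x)\in\{9,10\}$ and $\sigma(x)\ge\frac23$. Moreover, $\sigma(x)\ge\frac34$ if $\beta(x)=5$, and $\sigma(x)\ge\frac45$ if $d(x)=10$.
\item[\rm(2)] If $x$ is not poor, then $\sigma(x)\ge1$. If $x$ is rich, then $\sigma(x)\ge1+\frac{\beta(x)-6}{\nu(x)}\ge2-\frac6{\beta(x)}$.
\item[\rm(3)] If $d(x)\ge13$, then $\sigma(x)\ge\frac{13}{12}$.
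\end{enumerate}
\end{demma}
\begin{proof}
In (1), the degree follows from (B1), and (R2) gives $\frac23$.
In (R3), a $10$-vertex shares at least $\frac23$ among at most five vertices, and a $9$-vertex with $\beta=5$ shares at least $\frac13$ among at most four.
Part (2) is immediate from the rules and the previous proof.
It implies (3) when $\beta(x)\ge7$.
Otherwise $d_H(x)=d(x)$, and by \eqref{mu} the vertex $x$ shares at least $d(x)/2-6$ among at most $\lfloor d(x)/2\rfloor$ vertices.
Each share is at least $\frac1{12}$.
\end{proof}

\begin{demma}
Every $3$-vertex $v$ receives at least $3$.
\end{demma}
\begin{proof}
The faces send $3-m_3(v)$, so we need $m_3(v)$ from the neighbors and may assume $m_3(v)\ge1$.
Call a neighbor with $\mu=1$ an \emph{end}.
By (B1), an end sends at least $\frac12$ unless it is a poor $8$-vertex, which sends $\frac38$.
A rich end sends $\frac34$.

\textbf{Case 1.} $m_3(v)=1$.
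We may assume that one of the two ends is a poor $8$-vertex.
By (B2), another neighbor is rich.
So the neighbors send at least $\frac38+\frac34$ or $\frac38+\frac38+\frac12$.

\textbf{Case 2.} $m_3(v)=2$.
Let $w$ be the neighbor with $\mu=2$.
If $w$ is poor, apply (B3) with $u=w$.
Then $x$ is rich, and $y$ is not a poor $8$-vertex, by (B1) for $y$.
If $\beta(w)=5$, the neighbors send at least $\frac34+\frac34+\frac12$.
Otherwise $y$ is rich, and they send at least $\frac23+\frac34+\frac34$.

If $w$ is not poor, it sends at least $1$, so we may assume that an end $u$ is a poor $8$-vertex.
Apply (B2).
If $x$ is the other end, the ends send at least $\frac38+\frac34$.
If $x=w$, then $\beta(x)\ge\Delta+7-d(y)\ge7$.
Now either the neighbors send at least $\frac87+\frac38+\frac12>2$, or $d(y)=8$.
In the latter case $\nu(x)=1$ and $\sigma(x)\ge2$.

\textbf{Case 3.} $m_3(v)=3$.
We may assume that a neighbor $u$ is poor.
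By (B3), $\beta(x)\ge17-d(u)$ and $\nu(x)\le\Delta-\beta(x)\le d(u)+d(y)-17$.
If $y$ is not poor, Discharging-Lemma~\ref{sigma} gives the following lower bounds on $\sigma(u)+\sigma(x)+\sigma(y)$, all at least $3$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc}
&d(y)\le12&d(y)\ge13\\\hline
d(u)=9&\frac23+\frac32+1&\frac23+\frac54+\frac{13}{12}\\
d(u)=10&\frac45+\frac65+1&\frac45+\frac87+\frac{13}{12}
\end{array}
\]
If $y$ is poor, then $\nu(x)\le3$, so $\beta(x)\ge8$ gives at least $\frac23+\frac53+\frac23$.
If instead $\beta(x)=7$, then (B3) forces $d(u)=d(y)=\Delta=10$, and $x$ has at least eight $4^+$-neighbors.
Thus $\nu(x)\le2$, and the sum is at least $\frac45+\frac32+\frac45$.
\end{proof}

\begin{demma}
Every $4$-vertex $v$ receives at least $2$.
\end{demma}
\begin{proof}
A $7^+$-, $8^+$-, $9^+$- or $11^+$-neighbor sends at least $\mu/6$, $\mu/4$, $\mu/3$ or $\mu/2$, respectively.
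A $9^+$-neighbor with $\mu\ge1$ sends at least $\frac12$.

\textbf{Case 1.} $m_3(v)=4$.
We use the absence of $(A_{3.3})$.
If $d_1\le5$, there are three $11^+$-neighbors, and their values of $\mu$ sum to $4$.
If $d_1\in\{6,7\}$, then either three $9^+$-neighbors send at least $\frac23$ each, or $d_1=7$ and some neighbor is rich, which gives $1+3\cdot\frac13$.
If $d_1\ge8$, every neighbor sends at least $\frac12$.

\textbf{Case 2.} $m_3(v)=3$.
Here $d_1+d_2\ge14$.
If $d_1\ge6$, the $4^+$-face sends $1$, and the neighbors send at least $\frac66$ (if $d_1\ge7$) or $\frac44$ (if $d_1=6$).
If $d_1\le5$, there are three $9^+$-neighbors.
Then either the face sends $1$ and two of them have $\mu\ge1$, or it sends $\frac34$ and all three have $\mu\ge1$.

\textbf{Case 3.} $m_3(v)\le2$.
If $d_1\ge6$, the faces suffice.
Otherwise there are three $7^+$-neighbors, since $d_1+d_2\ge12$.
Each of the two corners between them yields $1$ if it lies in a $4^+$-face, and at least $\frac13$ otherwise.
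Each other corner in a $4^+$-face yields $\frac34$.
The total is at least $\min\{2,\frac74+\frac13,\frac32+\frac23\}=2$.
\end{proof}

\begin{demma}
Every $5$-vertex $v$ receives at least $1$.
\end{demma}
\begin{proof}
A $7^+$-neighbor sends at least $\mu/6$, and an $8^+$-neighbor at least $(\mu+2)/8$.
If $m_3(v)\le3$, the faces suffice.

\textbf{Case 1.} $m_3(v)=4$.
We may assume that $v$ has at most one $8^+$-neighbor, and that a small neighbor is next to $v$ on the $4^+$-face.
Since $(A_{4.2})$ is absent, $d_2\ge6$ and $d_3=7$.
So the face sends $\frac34$, and three neighbors send at least $\frac16$ each.

\textbf{Case 2.} $m_3(v)=5$.
Note that $d_3\le7$ implies that at least four rim edges are light.
If no neighbor is small, then $d_3\ge7$ or $d_4\ge8$, which gives $3\cdot\frac13$ or $2\cdot\frac12$.
If two neighbors are small, the other three are $8^+$-vertices and two of them are consecutive, which gives $(2+6)/8$.
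If exactly one is small, the others have $\mu=1,2,2,1$.
This gives $\frac66$ when $d_2\ge7$.
When $d_2=6$, we have $d_3\ge7$ and $d_4\ge8$, which gives at least $\min\{\frac16+\frac38+\frac12,\ \frac13+\frac38+\frac38\}>1$.
\end{proof}

All final weights are nonnegative, while their sum is $-12$.
This proves Theorem~\ref{structure}.

\section{Acyclic edge $(\Delta+5)$-coloring}
Put $k=\Delta+5$.
A \emph{coloring} now means an acyclic edge coloring with colors from $\{1,\dots,k\}$.
We show by induction on the number of edges that every planar graph $G$ of maximum degree at most $\Delta$ has a coloring.
Suppose that $G$ has none.
Discard its isolated vertices, embed it, and let $v$ be the vertex given by Theorem~\ref{structure}.
By induction, every graph obtained from $G$ by deleting edges has a coloring.
So does $G-v+xy$ for nonadjacent $x,y\in N(v)$.

Take a coloring $c$ of $G-v$.
For a vertex $x$, let $C_x$ be the set of colors that appear at $x$, and $M_x$ the set of colors missing at $x$.
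For $a\in C_x$, let $x[a]$ be the other end of the edge of color $a$ at $x$.
An \emph{$(a,b)$-path} is a path whose edges have colors in $\{a,b\}$.
For distinct $x,y\in N(v)$ we have $|M_x|=\Delta+6-d(x)\ge6$ and
\begin{equation}\label{overlap}
|M_x\cap M_y|=|C_x\cap C_y|+k+2-d(x)-d(y)\ \ge\ |C_x\cap C_y|+7-d(x).
\end{equation}

The \emph{board} of $c$ has a \emph{cell} $(x,a)$, in row $x$ and column $a$, for each $x\in N(v)$ and $a\in M_x$.
Distinct cells $(x,a)$ and $(y,b)$ \emph{conflict} if $x=y$, or $a=b$, or an $(a,b)$-path joins $x$ and $y$.
Otherwise they are \emph{compatible}.
A \emph{solution} is a set of $d(v)$ pairwise compatible cells.
Giving $vx$ the color $a$ for each cell $(x,a)$ of a solution yields a coloring of $G$.
Hence \emph{no board has a solution}.

A cell \emph{dominates} another row if it conflicts with all cells of that row.
The edges with two given colors form disjoint paths, and a vertex that misses one of the colors is an end of its path.
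This gives the following facts.

\begin{description}
\item[\rm(P1)] A cell $(x,a)$ conflicts with at most one cell of each column $b\ne a$.
If $b\in M_x$, that cell is $(x,b)$.
\item[\rm(P2)] If $a\in M_x\cap M_y$ and an $(a,b)$-path joins $x$ and $y\ne x$, then $(x,a)$ and $(y,a)$ have no conflict in column $b$.
This applies to $b=c(xy)$ when $xy$ is an edge.
\item[\rm(P3)] If $(x,a)$ and $(y,b)$ conflict, with $x\ne y$ and $a\ne b$, then $y[a]$ exists, differs from $x$, and is incident with the color $b$.
In particular, $y[a]$ is big if $(x,a)$ conflicts with five cells of row $y$.
\item[\rm(P4)] An edge $xy$ of $G-v$ can be recolored with $a\in M_x\cap M_y$ unless an $(a,b)$-path joins $x$ and $y$ for some $b\in(C_x\cap C_y)\setminus\{c(xy)\}$.
We call such a color $b$ a \emph{blocker} of $a$ on $xy$.
\end{description}

We use three consequences of (P1) throughout.
First, cells $(x,a)$ and $(y,b)$ in different rows and columns are compatible if $a\in M_y$ or $b\in M_x$.
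Second, $t$ compatible cells exclude at most $t$ cells of any column they do not use, so they extend \emph{greedily} into any such column with more than $t$ cells.
Third, if a cell of row $x$ conflicts with all cells of another row $y$ outside a set $Y$ of at most two columns, then $M_x\cap M_y\subseteq Y$.

\subsection*{3.0\quad Configuration $(A_1)$}
If $d(v)=1$, any cell is a solution.
If $N(v)=\{u,x\}$, every cell dominates the other row, so $M_u\cap M_x=\emptyset$ on every board.
Then $ux\in E(G)$, since a coloring of $G-v+ux$ would give a common missing color.
By (P3), each of $u,x$ has six big neighbors besides the other.
Thus $\beta(u),\beta(x)\ge7$, and $v$ is not as in $(A_1)$.

\subsection{Configuration $(A_2)$}
Let $N(v)=\{u,x,y\}$, where $u$ is poor.

\begin{lemma}\label{three}
The following hold on every board.
\begin{enumerate}
\item[\rm(1)] If rows $x$ and $y$ contain two compatible cells, then $M_x\subseteq C_u$ or $M_y\subseteq C_u$.
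\item[\rm(2)] Suppose that $M_x\subseteq C_u$ and $T=M_u\cap M_y\ne\emptyset$.
Then $M_x\cap M_y=\emptyset$, and each cell of row $x$ dominates row $u$ or row $y$.
Also $x[a]$ is big for all $a\in T$, and $c(uy)\notin M_x$ if $uy\in E(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $a\in M_u\cap M_x$ and $a'\in M_u\cap M_y$.
If we cannot choose $a\ne a'$, then $M_x\setminus\{a\}$ and $M_y\setminus\{a\}$ lie in $C_u$.
As $|C_u|\le9$, they share a color $b$.
Choosing a cell outside columns $a,b$, then one in column $b$, then one in column $a$, gives a solution.

So let $a\ne a'$, and let $(x,p),(y,q)$ be compatible.
If $p,q\in M_u$, a third color of $M_u$ completes a solution.
By symmetry, let $q\notin M_u$.
If $p\ne a$, then $(u,a)$ is compatible with $(x,p)$, so it conflicts with $(y,q)$.
Thus, whether or not $p=a$, the cell $(x,a)$ is compatible with $(y,q)$.
Adding $(u,a')$ gives a solution.

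(2) Take $a\in T$ and $p\in M_x$.
If $(x,p)$ is compatible with $(y,a)$, it must conflict with every $(u,a')$ with $a'\ne a$, so $u[p]$ is big.
Otherwise $(x,p)$ is compatible with $(u,a)$, so it must dominate row $y$.
Since $\beta(u)\le5$, the second case occurs for some $p$.
Hence $M_x\cap M_y=\emptyset$, and $|T|\ge12-|C_u|\ge3$.
In the first case, $(x,p)$ is compatible with $(y,a')$ for $a'\in T\setminus\{a\}$, so it conflicts with $(u,a)$ too and dominates row $u$.
Thus every cell of row $x$ has a conflict in every column of $T$.
The last two claims follow from (P3) and (P2).
\end{proof}

A coloring of $G-uv$ gives a board to which (1) applies, so $d(u)\ge7$.
This holds for every poor neighbor of $v$, so all three neighbors are big.

\begin{lemma}\label{notboth}
Suppose that $u$ is adjacent to both of $x,y$, or that $d(u)\le8$ and $u$ is adjacent to one of them.
Then no board has $M_x\cup M_y\subseteq C_u$.
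\end{lemma}
\begin{proof}
Otherwise $Q=M_x\cap M_y$ has at least $13-d(u)\ge3$ colors.
A cell $(u,a)$ is compatible with a cell in each column of $Q$, hence with two such cells in one of the rows $x,y$.
Every cell of the other row is compatible with one of these two, so $(u,a)$ dominates that row.
By (P3), each $u[q]$ with $q\in Q$ is big, and it differs from $x$ and $y$.

Since $\beta(u)\le5$, it follows that $d(u)=10$, $ux,uy\in E(G)$, $|Q|=3$ and $C_u=M_x\cup M_y$.
By symmetry, the set $F$ of colors $a$ such that $(u,a)$ dominates row $x$ has at least three elements.
We have $M_x=Q\cup\{c(uy),p_1,p_2\}$, where each $w_i=u[p_i]$ is small and incident with all colors of $F$.

If $uw_i$ could be recolored with a color of $M_u$, the new board would have $p_i\in M_u\cap M_x$, $M_y\subseteq C_u$ and $M_x\cap M_y\ne\emptyset$.
This contradicts Lemma~\ref{three}(2) with $x,y$ exchanged.
Some color of $M_u$ is missing at $w_i$, so $w_i$ is incident with a blocker $b_i\in C_u$.
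Hence $C_{w_i}=F\cup\{p_i,b_i\}$ and $|F|=3$.

Fix $a\in M_u\setminus F$.
For each $i$, the maximal $(a,b_i)$-path from $u$ ends at $w_i$.
Now $b_i\notin M_y$, because $(u,a)$ dominates row $y$.
Also $b_i\ne p_{3-i}$, because $w_{3-i}$ misses $a$.
So $b_1=b_2=c(uy)$, and one path ends at both $w_1$ and $w_2$, which is impossible.
\end{proof}

\begin{lemma}
The names $x,y$ can be chosen so that {\rm(B1)--(B3)} hold.
\end{lemma}
\begin{proof}
As $d(u)\ge7$, there is nothing to prove unless the hypothesis of Lemma~\ref{notboth} holds.
So on any board with compatible cells in rows $x$ and $y$, Lemma~\ref{three}(2) applies for one choice of the names.
Fix such a board and such names.
The colors of the edges from $u$ to $\{x,y\}$ lie in $C_u\setminus M_x$, which gives (B1).

If $d(u)=8$, there is just one such edge, of color $e$ say, and $C_u=M_x\cup\{e\}$.
Thus $M_y\subseteq T\cup\{e\}$, and if $e\in M_y$ then $x[e]=u$.
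So $x[q]$ is big and differs from $y$ for all $q\in M_y$, which gives (B2).

Now let $ux,uy\in E(G)$.
Then $xy\in E(G)$: otherwise a coloring of $G-v+xy$ gives a board with $M_x\cap M_y\ne\emptyset$, which has compatible cells in rows $x,y$ and contradicts Lemma~\ref{three}(2).
For each $p\in M_x$, one of $u[p],y[p]$ is big and lies outside $\{u,x,y\}$.
Hence $\beta(u)+\beta(y)\ge10$.

Put $D=C_u\setminus(M_x\cup\{c(uy)\})$.
Then $c(ux)\in D$, $|D|\le d(u)-8$ and $M_y\subseteq T\cup D$.
The vertices $u$, $y$ and $x[a]$ for $a\in T$ are $|T|+2$ big neighbors of $x$.
If $uy$ can be recolored with a color of $T$, then Lemma~\ref{three}(2) for the new board shows that $x[c(uy)]$ is one more.
By (P2), no color of $M_x$ blocks a color of $T$ on $uy$, so all such blockers lie in $D\setminus M_y$.
In particular, the recoloring is possible when $D\subseteq M_y$.
In either case,
\[\beta(x)\ge|M_y|-|D|+3\ge\Delta+17-d(u)-d(y).\]

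Finally, suppose that $y$ is not rich, so that $\beta(u)=\beta(y)=5$.
Then three cells of row $x$ dominate row $y$, and every big neighbor of $u$ other than $x,y$ has the form $u[p]$ with $p\in M_x$.
By (P3), $y$ and the vertices $x[q]$ with $q\in M_y$ are at least seven $4^+$-neighbors of $x$.
If $c(ux)\notin M_y$, then $u$ is an eighth.
If $uy$ can be recolored from $T$, then $x[c(uy)]$ is an eighth.
If neither holds, then $D=\{c(ux),g\}$ with $g\notin M_y$, so $|T|\ge5$ and $g$ blocks all of $T$.
But then the small vertex $u[g]$ is incident with $g$ and all of $T$, a contradiction.
\end{proof}

Hence $v$ is not as in $(A_2)$.

\subsection{Configurations $(A_3)$ and $(A_4)$}
Let $d=d(v)\in\{4,5\}$.
For a color $a$, let $m(a)$ be the number of neighbors of $v$ at which it appears, so that column $a$ has $d-m(a)$ cells.
Call $a$ \emph{free}, \emph{single} or \emph{double} if $m(a)$ is $0$, $1$ or $2$, respectively.
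The color of a rim edge has $m\ge2$, and a color on two rim edges has $m\ge4$.
The number
\[\eps=\sum_a(m(a)-2)=\sum_{x\in N(v)}(d(x)-1)-2k\]
does not depend on the coloring.
Bounding the two largest degrees by $\Delta$ gives $\eps\le d_1+d_2-14$ if $d=4$, and $\eps\le d_1+d_2+d_3-15$ if $d=5$.
With $\tau$ the number of light rim edges, we obtain:
\begin{itemize}
\item if $d=4$, then $\eps\le d_1-4$, and $\eps\le-3,-1,1$ in $(A_{3.1}),(A_{3.2}),(A_{3.3})$, respectively;
\item if $d=5$, then $\tau\ge4$, $\eps\le\tau-2$ and $\eps\le d_1+\tau-7$.
\end{itemize}
Since $k\ge d+5$, and $\eps=3$ requires $\Delta\ge6$, we always have $k-\eps\ge8$.
Also, the sets $C_x$ of any $d-3$ rows have total size at least $\eps+3$.
So any three rows $h,i,j$ satisfy
\begin{equation}\label{threerows}
|C_h|+|C_i|+|C_j|\le2k-3.
\end{equation}

Fix a neighbor $u$ of degree $d_1$.
A board is \emph{good} if the rows other than $u$ contain $d-1$ pairwise compatible cells.
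A coloring of $G-uv$ gives a good board.
We first exclude two patterns of conflicts.

\begin{lemma}\label{pairs}
Let $d=4$, and let $Y$ consist of one free color or two single colors.
The rows cannot be split into two pairs so that, outside the columns of $Y$, any two cells from the same pair conflict.
\end{lemma}
\begin{proof}
Otherwise every color outside $Y$ appears in each pair.
So its term $m-2$ is nonnegative, and these terms sum to $\eps+2$.
Let $e,e'$ be the colors of two opposite rim edges.
If $e$ is double, its two cells lie in different pairs, and by (P2) neither has a conflict in column $e'$.
That column is then empty, so $m(e')=4$.
The same holds with $e,e'$ exchanged.
Hence the set $\{e,e'\}$ always contributes at least $2$ to the sum.
Thus $\eps\ge-2$ in all cases, $\eps\ge0$ with three rim edges, and $\eps\ge2$ with four.
Each contradicts the bounds above.
\end{proof}

\begin{lemma}\label{dom}
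On a good board, every row has a cell that dominates no other row.
\end{lemma}
\begin{proof}
Suppose that each cell of row $j$ dominates some row, and let $R$ be the set of dominated rows.
They share no column with $j$.
If $d_1\le6$, then row $u$ shares a column with every row by \eqref{overlap}, so $u\notin R\cup\{j\}$.
This is impossible on a good board.

So $d_1=7$, we are in $(A_{3.3})$, and $j$ is not rich.
Let $Q=\bigcap_{h\in R}M_h$.
By (P3), $j[q]$ is big for each $q\in Q$.
Hence $|Q|\le5$ and $|R|\ge2$.
A color of $Q$ appears once in $R\cup\{j\}$, a color of $M_j$ appears $|R|$ times, and every other color appears at least twice.
If $|R|=2$, the fourth row has at least six colors of its own.
For both values of $|R|$ we get $2k+\eps\ge2k-|Q|+6$, so $|Q|\ge5$.
Some member of $R$ is joined to $j$ by a rim edge, whose color is not in $Q$.
This is a sixth big neighbor of $j$, a contradiction.
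\end{proof}

\begin{lemma}\label{free}
No board has a free color.
\end{lemma}
\begin{proof}
Let $z$ be free.
Since $k-\eps\ge8$, the third smallest value of $m$ is at most $2$ and the fourth is at most $3$.
The fifth is at most $d-1$, as each row has at least six cells.
If another color had $m\le1$, there would be distinct columns with at least $1,2,\dots,d$ cells, and a greedy solution.
So all other colors have $m\ge2$.
Their terms $m-2$ sum to $\eps+2$, and at least five of them are double.

Remove column $z$.
What remains has no $d-1$ compatible cells.
Fix a double color $g$.
Any two compatible cells outside column $g$ exclude two cells of it.
Otherwise we could add a cell of another double column (if $d=5$), and then a cell of column $g$.
Each cell outside column $g$ belongs to such a pair, so it conflicts with exactly one cell of $g$.
Moreover, cells that conflict with the same cell of $g$ conflict with each other.
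So the cells split into $d-2$ \emph{classes} of pairwise conflicting cells.

By (P1), a double column has exactly one cell in each class.
Hence a row with a cell in a double column lies within one class.
Two rows in one class share no column, so by \eqref{threerows} a class contains at most two whole rows.

\textbf{Case 1.} Every row has a cell in a double column.
Then two classes consist of two rows each.
For $d=4$ this contradicts Lemma~\ref{pairs}.
For $d=5$ the third class is a row $r$, which has a cell in every double column.
A class $\{p,p'\}$ satisfies $|C_p|+|C_{p'}|\ge k-1+|C_p\cap C_{p'}|$.
If $pp'$ is a rim edge, then $C_p\cap C_{p'}\ne\emptyset$.
The same holds if $rp$ is a rim edge: for a double color $a\in M_p$, the cell $(p,a)$ has no conflict in column $c(rp)$ by (P2), so $c(rp)\in C_{p'}$.
Around $v$, each of the two pairs is consecutive or has a member next to $r$, and at most $5-\tau$ rim edges are absent.
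Therefore $\eps\ge-2+(d_1-1)+(\tau-3)>d_1+\tau-7$, a contradiction.

\textbf{Case 2.} Some row $h$ has no cell in a double column.
Then $\eps=3$, so we are in $(A_{4.1})$.
Row $h$ has five remaining cells, their columns have $m=3$, and all other remaining columns are double.
In particular, the rim edges $hp,hp'$ have double colors.
Every cell has a conflict in every double column, so (P2) shows that $h$ shares no remaining column with $p$ or $p'$.
By \eqref{overlap}, $h,p,p'$ are $7^+$-vertices.
With $\eps=3$, this forces the degrees $5,6,7,7,7$ and $k=12$.

Thus there are six double columns, and each of $p,p'$ has cells in at least five.
The rows of degree $5$ and $6$ have seven and six remaining cells.
At most five of these thirteen cells are outside the double columns, and at least one such cell is in the first row.
So both rows have at least two cells in double columns, and both share a column with $p$ and with $p'$.
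They also share a remaining column with each other, by \eqref{overlap}.
We have four rows in four different classes, but there are only three classes.
\end{proof}

\begin{lemma}\label{single}
A good board has at most one single color.
\end{lemma}
\begin{proof}
Let $s,s'$ be single colors, appearing at $j,j'$, respectively, where possibly $j=j'$.
Call the other columns and their cells \emph{ordinary}.

\emph{Step 1: any set of at most $d-3$ compatible ordinary cells extends by an ordinary cell.}
No color is free and $k-\eps\ge8$.
So at least four colors have $m\le2$, and if there are only four, all are single.
The greedy choice can therefore fail only if $d=5$ and we have two cells in single columns.
Outside its own column, such a cell has conflicts only in its own row and in the row where its color appears.
So some row avoids all these conflicts, and it has an ordinary cell in an unused column.

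It follows that any two compatible ordinary cells exclude two cells of column $s$.
Otherwise we could extend them to $d-2$ ordinary cells, and then add cells of $s'$ and $s$ in turn.
So each ordinary cell $\rho$ conflicts with a unique cell $(\varphi(\rho),s)$, and cells with the same value of $\varphi$ conflict.
Outside row $j$, the value $\varphi(\rho)$ is the row of $\rho$.
Hence an ordinary cell $\rho$ of row $j$ conflicts with all ordinary cells of row $\varphi(\rho)$, and these two rows are \emph{separated}: they share no ordinary column.
Define $\varphi'$ from $s'$ in the same way.
By \eqref{threerows}, three rows that include $j$ and $j'$ cannot be pairwise separated.

\emph{Step 2: if $j\ne j'$, all ordinary cells of row $j$ conflict with all ordinary cells of row $j'$.}
Suppose that $\rho$ and $\rho'$ are compatible ordinary cells of these rows.
Then $h=\varphi(\rho)$ and $h'=\varphi'(\rho')$ lie outside $\{j,j'\}$.
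If $h\ne h'$, then $\rho,\rho',(h,s'),(h',s)$ are pairwise compatible by (P1).
For $d=5$, Step 1 gives an ordinary cell compatible with $\rho,\rho'$.
It lies in the fifth row, so it is compatible with the other two cells as well.
Thus $h=h'$ for every such pair $\rho,\rho'$.

Row $h$ is separated from both $j$ and $j'$, so there is a color $b\in M_j\cap M_{j'}$.
Put $h_1=\varphi(j,b)$ and $h_2=\varphi'(j',b)$.
They differ, since otherwise an ordinary cell of that row would have two conflicts in column $b$.
The cell $(j,b)$ is compatible with all ordinary cells of row $j'$ outside column $b$, so $\varphi'=h_1$ on these cells.
Likewise, $\varphi=h_2$ on the ordinary cells of row $j$ outside column $b$.
As $h_1\ne h_2$, no two of these cells are compatible, and so $M_j\cap M_{j'}=\{b\}$.
Both $h_1$ and $h_2$ are separated from $j$ and $j'$.
Hence $|C_j|+|C_{j'}|+|C_{h_1}|\ge2k-3$ and $|C_{h_2}|\ge5$.
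This gives $\eps\ge2$ if $d=4$, and $\eps\ge5$ if $d=5$, a contradiction.

\emph{Step 3: $j\ne j'$, and $(j,s'),(j',s)$ are compatible.}
Let $\rho$ be an ordinary cell of row $j$.
If $j=j'$, then $\varphi(\rho)=\varphi'(\rho)$, since otherwise these two rows and $j$ would be pairwise separated.
So every cell of row $j$ dominates a row, contrary to Lemma~\ref{dom}.
Hence $j\ne j'$.
The same argument and Step 2 give $\varphi(\rho)=j'$, so $\rho$ dominates row $j'$.
By symmetry, $(j,s')$ conflicts with all ordinary cells of row $j'$.
By Lemma~\ref{dom}, it is compatible with $(j',s)$.

\emph{Step 4.}
These two cells are compatible with all ordinary cells of the other $d-2$ rows.
So those rows contain no $d-2$ compatible ordinary cells.
For $d=4$ this contradicts Lemma~\ref{pairs}.
Let $d=5$.

Since $M_j\cap M_{j'}=\emptyset$, \eqref{overlap} gives $d(j),d(j')\ge7+|C_j\cap C_{j'}|$.
We claim that $C_j\cap C_{j'}\ne\emptyset$.
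This is clear if $jj'$ is an edge.
Otherwise, as there are at least four rim edges and $d_2\le6$, a rim edge joins one of them, say $j$, to a $6^-$-vertex $p$.
By \eqref{overlap}, there is an ordinary color $a\in M_j\cap M_p$.
By (P2), $(j,a)$ has no conflict in column $c(jp)$, so $c(jp)\in C_{j'}$ by Step 2.
This proves the claim.

Hence $j,j'$ are $8^+$-vertices, $k\ge13$, and we are in $(A_{4.2})$.
The other three rows have degrees $d_1,d_2,d_3$.
By \eqref{overlap}, any two of them share an ordinary column, and the first two share at least two.
If all three share an ordinary column, we find three compatible ordinary cells greedily.
Otherwise, order the rows cyclically and give each a column that it shares with the next.
These three cells are compatible by (P1), a contradiction.
\end{proof}

From now on we fix a good board.
Let $\pi$ be the sum of $m(a)-2$ over the colors with $m(a)\ge3$.
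By Lemmas~\ref{free} and~\ref{single}, $\pi=\eps+1$ if there is a single color, and $\pi=\eps$ otherwise.
In particular, $\pi\le4$ and at least six colors are double.
Call a rim edge \emph{clean} if its color is double.
At most $\pi$ rim edges are not clean.

\begin{lemma}\label{clean}
Let $ij$ be a clean light rim edge.
Then each color of $M_i\cap M_j$ has a blocker on $ij$, no such blocker is double, and some blocker $b$ has $m(b)\ge4$.
Moreover, no color is single.
\end{lemma}
\begin{proof}
Let $e=c(ij)$.
Recoloring $ij$ would make $e$ free, so each color of $M_i\cap M_j$ has a blocker in $(C_i\cap C_j)\setminus\{e\}$.
By \eqref{overlap}, $|M_i\cap M_j|\ge|C_i\cap C_j|$, so two of these colors have a common blocker $b$.

For distinct $a,a'\in M_i\cap M_j$, the cells $(i,a),(j,a')$ are compatible, and by (P2) they exclude no cell of column $e$.
We claim that
\begin{equation}\label{leave}
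\text{they leave at most $d-4$ cells of any column $g\notin\{a,a',e\}$.}
\end{equation}
Otherwise we complete a solution from another double column (if $d=5$), then $g$, then $e$.
By (P2) and \eqref{leave}, no blocker is double and $m(b)\ge4$.

Suppose that $s$ is single and appears at $h$.
By \eqref{leave}, $s$ belongs to every pair $\{a,a'\}$ as above, so $M_i\cap M_j=\{s,a\}$ for some $a$.
At most two colors besides $b$ have $m\ge3$.
So there are double colors $g\in M_i\setminus M_j$ and $g'\in M_j\setminus M_i$.
By \eqref{leave}, $(j,s)$ has a conflict in column $g$, and by (P1) it is with $(h,g)$.
Symmetrically, $g'\in M_h$.

Now $(i,a),(j,g'),(h,g)$ are pairwise compatible.
The last two both conflict with $(j,s)$, so the three leave at least $d-3$ cells of column $s$.
By (P2) they leave at least $d-4$ cells of column $e$.
Adding a cell of $e$ (if $d=5$) and then a cell of $s$ gives a solution.
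\end{proof}

\subsubsection{The case $d(v)=4$}
By Lemma~\ref{clean}, a clean light rim edge would give $\eps=\pi\ge2$.
So no rim edge at $u$ is clean.
Since $0\le\pi\le\eps+1$, this excludes $(A_{3.1})$ and $(A_{3.2})$.
In $(A_{3.3})$, let $u,x,w,y$ be the neighbors in cyclic order.
Then $m(c(ux))=m(c(uy))=3$, one color is single, and all others are double.
In particular, $xw$ and $wy$ are clean.

The cells $(x,c(wy))$ and $(y,c(xw))$ conflict, through the path $xwy$.
So, by symmetry, the three cells that witness goodness avoid the column $a=c(wy)$.
Recoloring $ux$ with $a$ would keep them compatible and make $c(ux)$ a second single color, contrary to Lemma~\ref{single}.
Hence $a$ has a blocker $b$ on $ux$.
If $b=c(uy)$, then $b$ appears at $u,x,y$ and not at $w$, so the maximal $(a,b)$-path from $u$ is $uyw$, which does not reach $x$.
Thus $b$ is double, with cells in rows $w$ and $y$.

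By \eqref{overlap}, there is a second color $a'\in M_u\cap M_x$.
Take the only cell of column $c(ux)$, which lies in row $w$ or $y$, and the cell of column $b$ in the other of these rows.
Add a cell of column $a'$ in row $u$ or $x$ that is compatible with the latter.
Finally add the cell of column $a$ in the remaining row.
By (P1) and (P2) this is a solution, a contradiction.

\subsubsection{The case $d(v)=5$}
Since $\pi\le\eps+1<\tau$, some light rim edge is clean.
By Lemma~\ref{clean}, $\pi=\eps\le\tau-2\le3$.
So exactly one color $b$ has $m(b)\ge4$, and it appears at both ends of every clean light rim edge.
If $b$ were missing at a neighbor $h$, the at least $\tau-3$ light rim edges at $h$ would be neither clean nor colored $b$.
This would give $\pi\ge\tau-1$.
Hence $m(b)=5$, $\tau=5$, and all other colors are double.

At most two rim edges have color $b$, so two disjoint rim edges are clean.
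Label the neighbors $x_1,\dots,x_5$ cyclically so that these edges are $x_1x_2$ and $x_4x_5$.
The color $a=c(x_4x_5)$ is missing at $x_1,x_2,x_3$.
By Lemma~\ref{clean}, $b$ blocks $a$ on $x_1x_2$, so the maximal $(a,b)$-path from $x_2$ ends at $x_1$.
But $x_2x_3$ is either colored $b$ or clean, and in both cases that path ends at $x_3$.
This contradiction completes the induction and proves Theorem~\ref{main}.

\section{Conclusions}
We have reproved the bound $a'(G)\le\Delta+5$ of Shu and Lin for planar graphs.
The main saving comes from choosing the colors at a vertex one column at a time.
This replaces most of the branching on where particular colors lie by counting how often they appear, and it treats $4$- and $5$-vertices together.
The board and the facts (P1)--(P4) depend neither on planarity nor on the number of colors.
The counting, however, uses $|M_x|\ge6$ with no slack in several places, so we expect that the bound $\Delta+4$ needs further ideas.

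\end{document}
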